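\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title[Proper harmonic embeddings]{Proper harmonic embeddings into $\R^3$\\ with arbitrary conformal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

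\begin{document}

\begin{abstract}
In \cite{AL2}, Alarc\'on and L\'opez embedded every open Riemann surface properly into $\R^4$ by harmonic functions, and conjectured that the unit disc has no such embedding into $\R^3$. We disprove this conjecture, and show that in fact every open Riemann surface has a proper harmonic embedding into $\R^3$. The dimension is optimal. The construction transplants one explicit harmonic map to surfaces of arbitrary topology, and in this resembles those of \cite{Lopez} and \cite{MUY}.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GW}, Greene and Wu proved that an open Riemannian $n$-manifold can be properly embedded into $\R^{2n+1}$ by harmonic functions. For open Riemann surfaces, Alarc\'on and L\'opez \cite{AL2} lowered the dimension from $5$ to $4$. They asked whether $4$ is the least possible value. They expected so, and conjectured that the unit disc $\D$ has no proper harmonic embedding into $\R^3$ \cite[Remark 1.3]{AL2}. This would extend the theorem of Heinz \cite{Heinz} that there is no harmonic diffeomorphism of $\D$ onto $\R^2$. We settle both the question and the conjecture in the negative.

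\begin{introtheorem}\label{thm:main}
Every open Riemann surface $M$ admits a harmonic embedding
\[
 X=(x_1,x_2,x_3)\colon M\longrightarrow\R^3
\]
such that $x_1+\frac12x_2^2$ tends to $+\infty$ along every divergent sequence in $M$. In particular $X$ is proper, and so is its projection $(x_1,x_2)$.
\end{introtheorem}

Our construction resembles the method by which Mart\'\i n, Umehara and Yamada \cite{MUY}, following L\'opez \cite{Lopez}, pass from a disc to arbitrary genus. They compose a simply connected model with a function which is small on the part of the surface carrying the topology. The boundary behaviour then comes from the model, and the error is small enough to be corrected. Our model is the harmonic map
\begin{equation}\label{eq:model}
 m_B(\omega)=\bigl(-\Re\omega^2-2\Re(B\omega),\ 2\Re\omega\bigr)\qquad(\omega\in\C),
\end{equation}
for which $x_1+\frac12x_2^2=|\omega|^2$ when $B=0$. A Poisson equation takes the place of the period problem. The surfaces in \cite{MUY} are only immersed, and the discs removed to form their ends cannot be prescribed. To obtain embeddings of a given surface, we do three things:
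\begin{itemize}
\item We apply the model with the same phase at all boundary points of the same height $x_3$, so that different sheets move in parallel.
\item We enlarge the surface by concentrating the failure of harmonicity on finitely many level segments of $x_3$. The model removes it there, while the other sheets are moved aside along conformally negligible strips.
\item We cross critical points of $x_3$, and add topology, by weaving a thin strip through the boundary.
\end{itemize}

Proper harmonic maps into $\R^2$ were constructed by Bo\v zin \cite{Bozin} and Forstneri\v c and Globevnik \cite{FG} for the disc, and in \cite{AL1} and \cite{AW} for all open Riemann surfaces. Connor, Li and Weber \cite{CLW} found many embedded harmonic surfaces in $\R^3$ parametrized by particular punctured compact surfaces. Among our tools, the first step above is a variant of the Riemann--Hilbert deformation of \cite{FG} and \cite{AF}. Lemma \ref{lem:conf} is a version of the exposing of points of Forstneri\v c and Wold \cite{FW}. The local model in Proposition \ref{prop:weave} is treated in the manner of the Rad\'o--Kneser--Choquet theorem (see \cite{Duren}).

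In the setting of Greene and Wu, the theorem reads as follows.

\begin{introcorollary}\label{cor:cor}
An open Riemannian $2$-manifold can be properly embedded into $\R^3$ by harmonic functions if and only if it is orientable. For the unit disc, the least dimension of a proper harmonic embedding is exactly $3$.
\end{introcorollary}

We do not control the periods of the conjugate functions of $x_1,x_2,x_3$. Thus we do not know whether $X$ can always be taken to be the real part of a holomorphic map into $\C^3$.

\section{Preliminaries}\label{sec:prelim}

Surfaces are connected, and $F^\circ$ denotes the interior of $F$. The letters $c$ and $C$ denote positive constants. We write maps into $\R^3$ as
\[
 X=(H,u),\qquad H=(a,b),\qquad\text{and put}\qquad q:=a+\tfrac12b^2 .
\]
Note that $(b,q)$ are global coordinates on $\R^2$. Accents and indices on $H$ are passed on to $X$, $b$ and $q$.

Away from its critical points, a harmonic function $u$ gives \emph{flat coordinates} $s+\imag u$, where $\pm s$ is conjugate to $u$. Since harmonicity does not depend on orientation, we allow both signs. Level curves of $u$ are called \emph{horizontal}, and those of $s$ \emph{vertical}.

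\begin{definition}\label{def:tower}
A \emph{tower} is a Riemann surface $F$ with smooth boundary, together with a proper harmonic function $u\colon F\to\R$, smooth up to the boundary, such that:
\begin{enumerate}
\item $\partial F$ has finitely many components, the \emph{sides}, and $u$ maps each of them diffeomorphically onto $\R$;
\item for large $T$, the set $\{|u|\ge T\}$ has finitely many components, the \emph{ends}, each of the form
\begin{equation}\label{eq:end}
 \{\lambda_1(u)\le s\le\lambda_2(u),\ \pm u\ge T\},
\end{equation}
where $c\le\lambda_2-\lambda_1\le C$ and each derivative of $\lambda_1,\lambda_2$ of positive order is bounded.
\end{enumerate}
\end{definition}

Distances and derivatives on $F$ refer to a conformal metric which equals $ds^2+du^2$ outside a compact subset of $F^\circ$. Near a side we let $s$ increase outward. Attaching a plane region $\{s\ge\lambda(u)\}$ along each side $\{s=\lambda(u)\}$, we get a Riemann surface $F^\infty\supset F$ to which $u$ extends.

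\begin{definition}
Let $H\colon F\to\R^2$ be harmonic, and bounded together with each of its derivatives. The pair $(F,H)$ is \emph{balanced}, with \emph{profile} $Q\colon\R\to\R$, if
\begin{enumerate}
\item[(B1)] $|X(p)-X(p')|\ge c\min\{1,\dist(p,p')\}$ for all $p,p'\in F$;
\item[(B2)] $q=Q(u)$ on $\partial F$, and $Q(u)-q\ge c\,\dist(\cdot,\partial F)$ on $F$.
\end{enumerate}
It is \emph{admissible} if moreover $Q$ is constant.
\end{definition}

Condition (B1) says that $X$ is an injective immersion, uniformly so on the level sets of $u$ in the ends. It persists under uniformly $C^1$-small changes of $X$. By (B2), $q_s\ge c$ near $\partial F$. Let $b_k(u)$ be the value of $b$ on the $k$-th side. By (B1) and (B2), the \emph{gap}
\[
 D:=\inf\{|b_j(u)-b_k(u)|\,;\ j\ne k,\ u\in\R\}
\]
is positive.

\begin{remark}\label{rmk:const}
If $q$ equals a constant $Q$ on $\partial F$, then (B2) follows from (B1). Indeed $\Delta q=|\nabla b|^2$, and $b$ varies by at least $D$ along each horizontal segment across an end, so the Hopf lemma applies uniformly. If $(F,H)$ is admissible, then so is its restriction to $\{q\le Q-\delta\}$ for small $\delta>0$. We call this \emph{trimming}.
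\end{remark}

We say that a class of pairs \emph{approximates} $(F,H)$ if, for every compact $E\subset F^\circ$ and every $\eta>0$, it contains a pair $(\tilde F,\tilde H)$ with
\begin{equation}\label{eq:approx}
 E\subset\tilde F^\circ,\qquad |\tilde X-X|<\eta\ \text{ on }E,\qquad
 \tilde q>\inf_{F\setminus E}q-\eta\ \text{ on }\tilde F\setminus E .
\end{equation}
Here $F^\circ$ and $\tilde F^\circ$ are domains in a common Riemann surface, and $\tilde u$ may differ from $u$. Approximation is transitive. Trimming gives approximations. So does transporting $X$ by conformal embeddings which tend to the identity locally uniformly on $F^\circ$.

We use two standard facts on the Green potential $v$, which solves $\Delta v=f$ with zero boundary values.
\begin{enumerate}
\item[(G1)] On a tower, $\|v\|_{C^1}\le C\|f\|_{L^\infty}$, and all derivatives of $v$ are bounded if those of $f$ are. This holds because the ends have bounded width and bounded geometry.
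\item[(G2)] On $\{\dist(\cdot,F)<1\}\cup\{|u|<T\}\subset F^\infty$, if $f$ is supported in a fixed compact set, then
$|v|+|\nabla v|\le Ce^{-c\dist(\cdot,F)}\|f\|_{L^4}$ on $F\cup\{|u|\le T-1\}$.
\end{enumerate}
To \emph{correct} a map on a region means to subtract the potential of its Laplacian restricted to a small neighbourhood of that region. In (G2), $T$ is always taken large enough.

Now let $M$ be an open Riemann surface, and $L\subset M$ a compact surface with smooth boundary. A domain $\Omega$ with $\overline\Omega\subset L^\circ$ is a \emph{core} of $L$ if it is bounded by disjoint Jordan curves, and $L\setminus\Omega$ consists of closed annuli joining these curves to the components of $\partial L$. A tower becomes a compact bordered Riemann surface when one point is added to each end. So if $F^\circ$ is identified with a core, each end converges to a boundary point of the core, by Carath\'eodory's theorem. We call these points the \emph{vertices}.

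\begin{lemma}\label{lem:conf}
Let $F$ be a tower whose interior is a core of $L$.
\begin{enumerate}
\item Fix finitely many horizontal rays in $F^\infty$ issuing from $\partial F$. Let $\Omega_w$ be the union of $F^\circ$ and the open half-strips of half-width $2w$ along them. For small $w$ there are conformal embeddings $\Omega_w\to M$ onto cores of $L$ with analytic boundary, which tend to the identity on $F^\circ$ as $w\to0$.
\item Let $K\subset L^\circ$ be compact. There are conformal embeddings of $F^\circ$ onto cores of $L$, tending to the identity, for which the vertices can be joined to $\partial L$ by disjoint arcs missing $K$ and the core.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the splitting lemma of Forstneri\v c \cite[Theorem 4.1]{F}, in the following form. Let $A,B\subset M$ be compact, with $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$. If injective holomorphic maps $\psi$ tend to the identity on a fixed neighbourhood of $A\cap B$, then $\beta\circ\psi=\alpha$ near $A\cap B$, where $\alpha$ and $\beta$ are injective holomorphic maps into $M$ tending to the identity on fixed neighbourhoods of $A$ and $B$, respectively.

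Let $B$ consist of the annuli $L\setminus F^\circ$ and inner collars of the core. Let $A$ be a compact part of the core which overlaps these collars in closed annuli, with $A\cup B=L$. Near each component of $B$ take a plane coordinate $\zeta$, with the core on the inner side. It suffices to construct the embeddings $\psi$ on the collars, since $\alpha$ and $\beta\circ\psi$ then fit together to an embedding of the whole surface.

(1) Filling in the hole of a collar in the $\zeta$-plane gives a Jordan domain $U$. Attaching the half-strips gives simply connected hyperbolic surfaces $U_w$, which decrease to the kernel $U$. Let $\psi$ be the normalized Riemann maps of $U_w$ onto analytic Jordan domains converging to $U$. They tend to the identity by the Carath\'eodory kernel theorem.

(2) By (1) with no rays, we may assume that the core has analytic boundary. Then we can choose $\zeta$ so that the annulus of $L\setminus F^\circ$ is $\{1\le|\zeta|\le R\}$. Take $R'\in(1,R)$ such that $K$ misses $\{|\zeta|\ge R'\}$. If $\zeta_1,\dots,\zeta_m$ are the vertices on the unit circle, put
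\[
 \psi(\zeta)=\zeta\prod_{i=1}^m(1-\rho\zeta/\zeta_i)^{-\eps},\qquad\text{where}\quad(1-\rho)^{-\eps}=R'.
\]
Since $\Re(\zeta\psi'/\psi)\ge1-m\eps/2$, the map $\psi$ is injective and starlike on $\overline\D$ for small $\eps$. As $\eps\to0$, it tends to the identity in $\D$, while $|\psi(\zeta_i)|$ and $\max|\psi|$ tend to $R'$. The arcs are obtained by applying $\beta$ to the outward radial segments from the points $\psi(\zeta_i)$.
\end{proof}

\section{Proof of the main theorem}

\subsection*{The initial embedding}
Let
\begin{equation}\label{eq:initial}
 F=\{s+\imag u\in\C\,;\ |s|\le1\},\qquad H=(0,s).
\end{equation}
This pair is admissible, with profile $1/2$, and $F^\circ$ is conformally a disc. We shall deform it through admissible pairs whose interiors exhaust $M$ and whose profiles tend to infinity.

\subsection*{Raising the profile}

\begin{proposition}\label{prop:raise}
Let $(F,H)$ be balanced with profile $Q$, and let $Q'>\sup Q$ be a constant. Then $(F,H)$ is approximated by admissible pairs on the same tower with profile $Q'$.
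\end{proposition}

\begin{proof}
Choose $n$ so large that $A(u):=\bigl((Q'-Q(u))/n\bigr)^{1/2}<D/20$. It suffices to approximate $(F,H)$ by balanced pairs with profile $Q+A^2$ and the same gap $D$, and to do this $n$ times with the same $A$.

For small $\delta>0$, the collar $\mathcal C=\{q\ge Q(u)-4\delta\}$ consists of one strip along each side, on which $q_s\ge c$ and $|b-b_k(u)|<D/10$. Using Taylor polynomials in the $s$-direction, extend the boundary functions $\imag u$, $A(u)$ and $b$ to smooth complex functions $g$, $A$ and $B$ on $\mathcal C$ whose $\bar\partial$-derivatives vanish to fifth order on $\partial F$. On a side $\{s=\lambda(u)\}$ we have $g_s=\imag/(\lambda'+\imag)$. Hence, for small $\delta$,
\[
 \sigma:=\Re g\le0,\qquad \sigma_s\ge c,\qquad c\le|A|\le D/10,\qquad b-B=O(\sigma).
\]
Let $\chi$ be a cutoff function supported in $\mathcal C$ and equal to $1$ where $q\ge Q(u)-2\delta$. For large $N$ put
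\[
 \omega=Ae^{Ng},\qquad \tilde H=H+\chi\,m_B(\omega)-v,
\]
where $v$ is the potential (G1) of $\Delta(\chi\, m_B(\omega))$. This Laplacian is $O(N^{-3})$, and so $\|v\|_{C^1}=O(N^{-3})$. By \eqref{eq:identity} in the appendix, the boundary values are
\[
 \tilde b=b_k(u)+2A(u)\cos Nu,\qquad \tilde q=Q(u)+A(u)^2 .
\]
In particular the gap is unchanged.

As $N\to\infty$, we have $\tilde H\to H$ in $C^1$ on $\{q\le Q(u)-\delta\}$. Together with Lemma \ref{lem:app}, this gives
\[
 \tilde q\ge q-o(1),\qquad \tilde q_s\ge c/2,\qquad |\tilde b-b_k(u)|<D/3\qquad\text{on }\mathcal C.
\]
So the horizontal segments of $\mathcal C$ at a given level are mapped to graphs over the $q$-axis, lying in separated ranges of $b$. On their parts where $q\ge Q(u)-\delta$, the value of $\tilde q$ exceeds by at least $\delta$ all its values outside $\mathcal C$ at that level. These estimates are uniform in $u$, and they give (B1), (B2) and \eqref{eq:approx}.
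\end{proof}

\subsection*{Cutting the tails}
Let $(F,H)$ be admissible. Translating $a$, we assume in this subsection and the next that its profile is $0$. Choose $\delta>0$ so small that $q_s\ge c$ on the collar $\{q\ge-4\delta\}$, and put
\[
 F_0=\{q\le-4\delta\},\qquad F_1=\{q\le-2\delta\}.
\]
A \emph{tail} is a horizontal ray in $F^\infty$ going outward from $\partial F_0$. At each level there is one tail for each side.

\begin{lemma}\label{lem:cut}
Let $G\supset F_1$ be a subset of $F^\infty$ which meets each tail in an initial segment, possibly infinite, and agrees with $F_1$ for large $|u|$. Let $\tilde H$ be harmonic near $G$ and sufficiently $C^1$-close to $H$ on $F_1$. Suppose that, within $G$,
\begin{enumerate}
\item $\tilde q_s>0$ on the tails, and different tails at the same level have disjoint images;
\item $\tilde q$ exceeds $\tilde Q(u)$ somewhere on every tail at level $u$, where $\tilde Q\ge-3\delta$ is a smooth function equal to $-3\delta$ for large $|u|$.
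\end{enumerate}
Cutting each tail at the point where $\tilde q=\tilde Q(u)$, we obtain a tower $\tilde F$ such that $(\tilde F,\tilde H)$ is balanced.
\end{lemma}

\begin{proof}
The cut points depend smoothly on $u$, since $\tilde q_s>0$. The map $\tilde X$ embeds $F_1$, and it embeds the union of the tails. The value of $\tilde q$ outside $F_1$ is larger than any of its values on $F_0$. Hence $\tilde X$ is an injective immersion. The uniform bounds hold because $\tilde F\subset F_1$ outside a compact set.
\end{proof}

On the tails $\tilde q>-5\delta$. So for given $E$ and $\eta$, such a pair satisfies \eqref{eq:approx} when $\delta$ is small and $\tilde H$ is close enough to $H$ on $F_1$.

\subsection*{Widening a tower}

\begin{proposition}\label{prop:widen}
Let $(F,H)$ be admissible. Let $F'\subset F^\infty$ be a tower, for the same function $u$, whose interior contains $F$ and is a core of $L$. For any compact $K\subset F'^\circ$, the pair $(F,H)$ is approximated by admissible pairs whose interiors are cores of $L$ containing $K$.
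\end{proposition}

\begin{proof}
Let $K'\subset F'^\circ\cap\{|u|<T\}$ be a compact neighbourhood of $K$. Put $\Lambda=36/D$, and fix $\eps>0$ with $(1+\Lambda)\eps<D/100$. Take $\delta<\eps/4$ so small that $|b-b_k(u)|<\eps$ on the collar. Let
\[
 G=F_1\cup\bigl(F'\cap\{|u|\le T+2\}\bigr).
\]
Using the coordinates $(b,q)$, extend $H$ to a smooth map $H^0$ defined also near $G$, such that $q^0<\eps/4$ on $K'$, $q^0=\eps$ on $G\cap\partial F'$, and
\begin{equation}\label{eq:tails}
 q^0_s\ge c,\qquad |q^0|\le\eps,\qquad |b^0-b_k(u)|\le\eps
\end{equation}
on the tails of the $k$-th side within $G$. We make it harmonic in four steps. The small changes below are so small that \eqref{eq:tails} persists with $c/2$ and $2\eps$.

\smallskip\noindent\emph{Step 1: concentrating the Laplacian on slits.}
Work on one side. Let $\rho$ be $\Delta H^0$, cut off outside a neighbourhood of $G$. It has compact support and vanishes on $F$. Choose levels $t_1<t_2<\cdots$ with spacing at most $1/n$ which cover its support. We use different levels for different sides, and avoid $\pm(T+2)$. Put
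\[
 \psi(s,u)=-\tfrac12\rho(s,t_i)(u-t_i)(u-t_{i+1})\qquad(t_i\le u\le t_{i+1}).
\]
This function is continuous, and is supported within distance $1/n$ of the support of $\rho$. Off the lines $u=t_i$, the quantities $\psi$, $\nabla\psi$ and $\Delta\psi+\rho$ are $O(1/n)$. Subtract from $H^0+\psi$ the potential (G2) of this last function, and do the same for all sides. For large $n$ we get a map $H^1$, close to $H^0$ together with its first derivatives, which is harmonic near $G$ except on finitely many \emph{slits}. A slit is the part of a tail beyond the point where $q^0=-\delta$, and no two slits have the same level. We fix $n$.

\smallskip\noindent\emph{Step 2: moving the other tails aside.}
Consider a slit which meets $G$, at level $t$ on the $j$-th side. For each $k\ne j$, extend $H^1$ smoothly from a neighbourhood of $G$ to a half-strip along the whole $k$-th tail at level $t$, in such a way that
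\begin{equation}\label{eq:aside}
 q_s\ge c',\qquad |b-b_k(u)\mp\Lambda q|<D/20 .
\end{equation}
Here $c'>0$, and $\pm$ is the sign of $b_k-b_j$. Within $G$ these inequalities follow from \eqref{eq:tails}. For large $s$ we use the harmonic map
\[
 a=\Re\bigl(\zeta-\tfrac12(b_k(t)\pm\Lambda\zeta)^2\bigr),\qquad b=b_k(t)\pm\Lambda s\qquad(\zeta=s+\imag(u-t)),
\]
for which $q=s+\frac12\Lambda^2(u-t)^2$. In between we interpolate in the coordinates $(b,q)$.

Do this for all slits. Let $G_w$ be the union of $G$ and the half-strips $|u-t|\le2w$ along these tails. On the added half-strips the Laplacian is bounded and supported in a fixed compact set, so its $L^4$-norm is $O(w^{1/4})$. Correcting by (G2), we get a map $H^2$ which is harmonic near $G_w$ off the slits. Since $b$ grows linearly and the potentials decay exponentially, this correction and the later ones preserve \eqref{eq:aside}, with $c'/2$ and $D/10$. We fix $w$, as small as we please. In particular the slabs $|u-t|\le2w$ are disjoint.

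\smallskip\noindent\emph{Step 3: removing the slits.}
Let $\zeta_0$ be the inner endpoint of a slit, in the coordinate $\zeta=s+\imag(u-t)$ of its side. On the tails of that side with $|u-t|<w$, put
\[
 g=2e^{\nu(\zeta-\zeta_0)}-1,\qquad \nu=\frac{\pi}{2w},\qquad \sigma=\Re g,\qquad V=G\cap\{\sigma\ge-\tfrac12\}.
\]
Then $V$ is a compact subset of this slab, disjoint from $F_1$ for small $w$. We have $\sigma_s=\nu(\sigma+1)\ge\nu/2$ on $V$, and $\sigma\ge1$ on the slit.

The compact set $V\cap\{\sigma\le\frac12\}$ has connected complement in the $\zeta$-plane. By Runge's theorem, $H^2$ can be approximated near it by a pair $P$ of harmonic polynomials. Let $\chi=\chi(\sigma)$ be a cutoff function equal to $0$ for $\sigma\le-\frac12$ and to $1$ for $\sigma\ge-\frac14$. Replace $H^2$ by $\chi P+(1-\chi)H^2$ near each $V$, and correct by (G2). The resulting map $H^3$ is harmonic near $G_w$. It is as $C^1$-close to $H^2$ as we wish, except on the sets $V\cap\{\sigma>\frac12\}$, where we have no control. We fix $H^3$.

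\smallskip\noindent\emph{Step 4: restoring monotonicity.}
Use $g=\sigma+\imag\tau$ as a coordinate on $V$. Extend $b^3|_V$ to a smooth function on the $g$-plane which is periodic in $\tau$, and let $\sum_\mu\beta_\mu e^{\imag\mu\tau}$ be its Fourier series on $\sigma=0$. For large $N$ put
\[
 B=\sum_{|\mu|\le\sqrt N}\beta_\mu e^{\mu g},\qquad \omega=e^{Ng}.
\]
Since the coefficients decay rapidly, $r=b^3-B$ satisfies
\[
 |r|\le C(N^{-1}+|\sigma|)e^{\sqrt N|\sigma|},\qquad |r_s|\le Ce^{\sqrt N|\sigma|}\qquad\text{on }V,
\]
with $C$ independent of $N$. Add $\chi\,m_B(\omega)$ to $H^3$ near each $V$, and correct by (G2). The correction is exponentially small in $N$, because $m_B(\omega)$ is harmonic. Call the result $\tilde H$.

As $N\to\infty$, we have $\tilde H\to H^3$ in $C^1$ outside the sets $\{\sigma>-\frac14\}$, and on these sets Lemma \ref{lem:app} applies. Where $\sigma\le\frac12$ we use \eqref{eq:tails} for $H^3$. Where $\sigma\ge\frac12$, the quantity $|\omega|\ge e^{N/2}$ dominates $H^3$ and its derivatives. So for large $N$, on all of $V$,
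\[
 \tilde q_s>0,\qquad \tilde q\ge-2\eps+\tfrac14|\omega|^2,\qquad |\tilde b-b_j(u)|\le2\eps+3|\omega| .
\]
Since $3|\omega|\le D/4+\Lambda|\omega|^2/4$, it follows that
\[
 |\tilde b-b_j(u)|<D/3+\Lambda\tilde q\qquad\text{on }V .
\]
On the rest of the $j$-th tail this inequality follows from \eqref{eq:tails}. The other tails at these levels satisfy $|\tilde b-b_j(u)|>9D/10+\Lambda\tilde q$, and have mutually disjoint images, by \eqref{eq:aside}. At the remaining levels the tails are separated by \eqref{eq:tails} and \eqref{eq:aside}. Thus condition (1) of Lemma \ref{lem:cut} holds on $G_w$.

\smallskip\noindent\emph{Conclusion.}
Take a smooth function $\tilde Q$ with values in $[-3\delta,\eps/2]$, equal to $\eps/2$ for $|u|\le T$ and to $-3\delta$ for $|u|\ge T+1$. We modify it near the level $t$ of each slit. Let $Q_*(u)$ be the value of $\tilde q$ at the point where $q^0=3\eps/4$, on the tail at level $u$ of the side carrying the slit. By Lemma \ref{lem:app}, $Q_*>\eps/2$ if the errors above are small. Replace $\tilde Q$ by a convex combination of $\tilde Q$ and $Q_*$, equal to $Q_*$ for $|u-t|\le w$ and unchanged for $|u-t|\ge3w/2$. Condition (2) of Lemma \ref{lem:cut} holds, since $\tilde q\to\infty$ along the other tails at these levels.

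We obtain a balanced pair $(\tilde F,\tilde H)$ with $K'\subset\tilde F^\circ$. The tower $\tilde F$ lies in the surface $\Omega_w$ formed from $F'$ as in Lemma \ref{lem:conf}\,(1), and its complement there consists of one strip along each side. The rays were fixed before $w$. So for small $w$, that lemma carries $\tilde F^\circ$ onto a core of $L$ containing $K$, by a map close to the identity on any prescribed compact subset of $F'^\circ$. Finally, apply Proposition \ref{prop:raise}.
\end{proof}

\subsection*{Crossing critical points}
Suppose that a tower $F$ lies in an open Riemann surface $S$ to which $u$ extends harmonically. A \emph{bridge} is a horizontal segment from a side of $F$ to a simple critical point $p\in S\setminus F$, containing no other critical point. The level set through $p$ divides a neighbourhood of $p$ into four sectors. We call \emph{far} the two which are not adjacent to the bridge. One of them lies above the level of $p$, and the other below.

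\begin{proposition}\label{prop:weave}
Let $(F,H)$ be admissible. Let $p_1,\dots,p_r$ be critical points at distinct levels $t_1,\dots,t_r$, joined by bridges to the same side of $F$. Let $\kappa\subset S\setminus F$ be a curve such that:
\begin{enumerate}
\item $u$ maps $\kappa$ homeomorphically onto $\R$;
\item $\kappa$ passes through each $p_i$ by way of the far sectors, and elsewhere it avoids critical points and is smooth and transversal to the level curves;
\item for large $|u|$, it is the middle line of regions of the form \eqref{eq:end} in $S\setminus F$.
\end{enumerate}
Then $(F,H)$ is approximated by admissible pairs whose towers are obtained from a trimming of $F$ by attaching thin strips along the bridges and along $\kappa$, and moving the other sides slightly.
\end{proposition}

\begin{proof}
\emph{Step 1: reaching the critical points.}
Normalize the profile to $0$, let the bridges start on the $j$-th side, and regard them as parts of tails in $F^\infty$. Extend $H$ smoothly to a neighbourhood of each bridge. Extend it also a short distance along the other tails at level $t_i$, steeply enough that $q$ exceeds $q(p_i)+1$ on them. We do this with $q_s>0$ and $|b-b_k(u)|<D/3$. Restrict these extensions to thin slabs about the levels $t_i$, and correct by (G2). The correction tends to zero with the thickness.

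Apply Lemma \ref{lem:cut} with the following profile. Near $t_i$, it is the value of $\tilde q$ on the vertical line through $p_i$. Outside the slabs it is $-3\delta$, and in between it is a convex combination of the two. The new tower does not cross these vertical lines, so it can be regarded as a subset of $S$. Now apply Proposition \ref{prop:raise}.

We may therefore assume that $(F,H)$ is admissible with some profile $Q$, and that its $j$-th side passes through each $p_i$ and is vertical near it. We also make $\kappa$ vertical near each $p_i$.

\smallskip\noindent\emph{Step 2: a Dirichlet problem.}
Near $p_i$, the flat coordinate is a double branched cover, and the four vertical rays cut it into four half-planes. One is $F$. The opposite one is bounded by $\kappa$. Each of the other two is bounded by half of the side and half of $\kappa$.

Fix a smooth function $\varphi\colon\R\to[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For small $w$, form a tower $F_w$ by adding to $F$ the horizontal segments of length $w$ on both sides of $\kappa$, and those of length $w\varphi(|u-t_i|/w)$ beyond the $j$-th side. This side is replaced by three sides. One of them, $\Sigma_0$, follows $\kappa$ throughout. The other two follow $\kappa$ and the old side alternately, and exchange these roles at each $p_i$.

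Choose a function $\gamma(u)$, bounded together with each derivative, such that $|b_j-\gamma|<D/3$. We require that $b_j-\gamma$ vanish exactly at the $t_i$, with simple zeros, and be bounded away from zero at infinity. Let $\Sigma_\pm$ be the side which follows the old side where $\pm(b_j-\gamma)>0$. Fix a smooth nondecreasing function $\theta$ with $\theta(x)=1$ for $x\le0$ and $\theta(x)=x$ for $x\ge2$. Let $H_w$ be the bounded harmonic map on $F_w$ with boundary values $q=Q$ and
\[
 b=\gamma\ \text{ on }\Sigma_0,\qquad
 b=\gamma\pm w\,\theta\Bigl(\pm\frac{b_j-\gamma}{w}\Bigr)\ \text{ on }\Sigma_\pm,\qquad
 b=b_k\ \text{ on the other sides}.
\]

\smallskip\noindent\emph{Step 3: a uniform estimate.}
Define $H_*=H$ on $F$, and $H_*=(Q-\frac12\gamma(u)^2,\gamma(u))$ on $F_w\setminus F$. We claim that
\begin{equation}\label{eq:C0}
 e:=\sup|H_w-H_*|\le Cw .
\end{equation}
On $\partial F_w$ the difference is $O(w)$. Let $p$ lie in the closure of $F_w\setminus F$. On the flat $10w$-neighbourhood of $p$ in $F_w$, the oscillation of $H_*$ is $O(w)$, and $\partial F_w$ has harmonic measure at least $c$ at $p$. Hence $|H_w-H_*|(p)\le Cw+(1-c)e$. By the maximum principle the same bound holds on $F$, which proves \eqref{eq:C0}.

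Moreover $H_w-H$ vanishes on $\partial F$ outside $O(w)$-neighbourhoods of the $p_i$. So at points of $F$ at distance $d\ge Cw$ from the $p_i$,
\begin{equation}\label{eq:C1}
 |\nabla(H_w-H)|\le Cw/\min\{1,d\}.
\end{equation}

\smallskip\noindent\emph{Step 4: embeddedness.}
If (B1) fails for a sequence $w\to0$, there are points $p\ne p'$ of $F_w$ with
\begin{equation}\label{eq:contra}
 |X_w(p)-X_w(p')|=o\bigl(\min\{w,\dist(p,p')\}\bigr).
\end{equation}
Here we use the flat metric, smoothed at scale $w$ near the $p_i$.

We first show that $\dist(p,p')=O(w)$. This follows from \eqref{eq:C0} if both points lie in $F$, or both outside $F$. If only $p$ lies in $F$, then $q(p)=Q-O(w)$. By (B2), $p$ is within $O(w)$ of a side on which $b_k-\gamma=O(w)$. So both points are within $O(w)$ of some $p_i$.

After passing to a subsequence, there are three cases. In the last two we rescale the domain and the target by $1/w$. By \eqref{eq:C0} and the Schauder estimates, the rescaled maps subconverge in $C^1$ on compact sets, up to the boundary. To contradict \eqref{eq:contra}, it suffices that the limit be an injective immersion.

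(i) The points lie in $F$, at distance $\gg w$ from the $p_i$. Then \eqref{eq:contra} contradicts \eqref{eq:C1} and (B1) for $H$.

(ii) They lie in the strip along $\kappa$, at distance $\gg w$ from the $p_i$. The limit is a harmonic map of linear growth on a straight strip. Its boundary values are affine, with the same derivative on both edges, so the map is affine. Its component $b$ changes by $\pm1$ along each horizontal segment across the strip. Hence the map is injective.

(iii) They lie within $O(w)$ of $p_i$. The limit domain $W$ is a half-plane with two vertical half-strips attached. Let $z$ map $W^\circ$ conformally onto the upper half-plane, sending the end of the half-plane to $\infty$. With $\beta=\gamma(t_i)$, use in the target the affine coordinates $u-t_i$ and
\[
 \ell=a+\beta b-Q-\tfrac12\beta^2,\qquad y=b-\beta-\gamma'(t_i)(u-t_i).
\]
We write $u$, $\ell$, $y$ also for their rescaled limits.

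On $\partial F_w$ we have $\ell=-\frac12(b-\beta)^2$, so the limit $\ell$ vanishes on $\partial W$. By \eqref{eq:C0} it is bounded on the half-strips, and on the half-plane it differs from $q_s(p_i)s$ by a bounded function. By reflection, $\ell$ is a nonzero multiple of $\Im z$.

The limit $y$ is bounded on the half-strips and has bounded gradient near $z=\infty$. Its values on $\Sigma_+$, $\Sigma_0$, $\Sigma_-$ are
\[
 \theta(\mu u),\qquad 0,\qquad -\theta(-\mu u),\qquad\text{where}\quad\mu=(b_j-\gamma)'(t_i)\ne0 .
\]
As $\partial W$ is traversed in this order, they decrease from $+\infty$ to $1$, then equal $0$, and then decrease from $-1$ to $-\infty$. So for $h>0$, the bounded harmonic function $y(z+h)-y(z)$ has boundary values of a fixed sign. Therefore $\partial y/\partial\Re z$ has a fixed sign, and by the maximum principle it has no zeros in $W^\circ$.

It follows that $(\ell,y)$ is an injective immersion of $W^\circ$, on which $\ell\ne0$. On $\partial W$, the normal derivative of $\ell$ and the tangential derivative of $u$ do not vanish, and the three points at each level have different values of $y$. So the limit is an injective immersion of $W$.

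Thus (B1) holds for small $w$. The pair $(F_w,H_w)$ is admissible by Remark \ref{rmk:const}, and \eqref{eq:approx} follows from \eqref{eq:C0}.
\end{proof}

\subsection*{Extending the height function}

\begin{proposition}\label{prop:exhaust}
Let $(F,H)$ be admissible, with $F^\circ$ a core of $L$, and let $K\subset L^\circ$ be compact. Then $(F,H)$ is approximated by admissible pairs whose interiors are cores of $L$ containing $K$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:conf}\,(2), and let $F_*$ be a trimming of $F$. The arcs from the vertices cut $L\setminus F_*$ into discs, one for each side, and they miss $K$. We can therefore attach to each side of $F_*$, along a compact arc, a closed disc $U_k\subset L^\circ$, so that the union $\hat F$ contains $K$ in its interior. We take the discs disjoint, and the boundary of $\hat F$ smooth away from the vertices.

Near the $k$-th attaching arc, approximate $u$ by a function harmonic near $U_k$, using Runge's theorem. Patch these functions to $u$ by a partition of unity, and subtract the Green potential on $L$ of the small error. This gives a function $u'$, harmonic near $\hat F$, which is close to $u$ on $F_*$ together with any given number of derivatives. After adding a small generic harmonic function on $M$, the restriction of $u'$ to $\partial\hat F$ has only finitely many critical points, all nondegenerate and outside $F_*$.

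At each of them add $\pm\eps$ times the positive Green function of $L$ with its pole there, with the sign $+$ at maxima and $-$ at minima. In terms of arclength $x$ measured from such a point, the derivative along the boundary becomes
\[
 \mp(c_1x+c_2\eps/x)+O(x^2+\eps)\qquad(c_1,c_2>0),
\]
which has no zeros for small $x$ and $\eps$. So $\hat F$ minus these points is a tower $F'$ for the new function, which we again call $u$. Its interior is a core of $L$ containing $K$. By another small perturbation, all critical points of $u$ are simple and have distinct values.

Replace $F$ by a further trimming of $F_*$, fixed before the changes of $u$. With the new $u$ and the old $H$ it is still an admissible pair, and it satisfies
\begin{enumerate}
\item[$(*)$] $F$ lies at positive distance from $\partial F'$, and each component of $F'\setminus F$ is simply connected and adjacent to exactly one side of $F$.
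\end{enumerate}

Consider the level curves which leave a side of $F$ into the adjacent component $P$. They cannot return to that side, because $u$ is injective on it. So each of them ends on $\partial F'$ or at a critical point. If all end on $\partial F'$, their union is open and closed in $P$, and hence fills $P$.

Otherwise there is a bridge to a critical point $p\in P$. By the maximum principle, the other three level curves from $p$ end on $\partial F'$. They separate the far sectors from $F$. Draw an ascending curve from $p$ in one far sector, and a descending curve in the other. Continue them in $F'^\circ$, avoiding critical points, until they follow the middle lines of ends of $F'$. They do not return to the level of $p$, so they miss $F$. Thus they form a curve $\kappa$ as in Proposition \ref{prop:weave}, with $r=1$. The tower given by that proposition contains $p$ and the previous critical points. It again satisfies $(*)$, since the bridge and $\kappa$ cut $P$ into three simply connected pieces, one for each new side.

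After finitely many steps $F'\setminus F$ contains no critical points. Then it is filled by horizontal segments from $\partial F$, that is, $F'\subset F^\infty$. Proposition \ref{prop:widen} completes the proof.
\end{proof}

\subsection*{Changing the topology}

\begin{proposition}\label{prop:topology}
Let $L\subset L'^\circ$ be compact smoothly bounded surfaces in $M$. Suppose that each component of $L'\setminus L^\circ$ has exactly one boundary curve in $\partial L$. Suppose also that all components are annuli except one, which is a pair of pants or a torus with two holes. Then an admissible pair whose interior is a core of $L$ is approximated by admissible pairs whose interiors are cores of $L'$.
\end{proposition}

\begin{proof}
Put $r=2$ for a pair of pants, and $r=3$ for a torus. Trim the tower, and choose a side facing the exceptional component. In the collar removed along this side, take $r$ points at distinct levels. Add to $u$ a small multiple $\eps$ of the Green functions of $L'$ with these poles. At scale $\eps$ about a pole, the new function is modelled on $\Im z-\log|z|$. So it has a simple critical point $p_i$ there, and one of the level curves from $p_i$ is a bridge to the chosen side.

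The operation of Proposition \ref{prop:weave} lowers the Euler characteristic by $r-1$. For $r=2$, the side $\Sigma_0$ and one of $\Sigma_\pm$ close up, through their vertices, to a new boundary curve. For $r=3$ no new boundary curve arises. Thus, as an abstract surface, the result is the old one with a pair of pants, respectively a torus with two holes, attached along one boundary curve. By the classification of surfaces, there is an arc $\bar\kappa\subset L'^\circ$, disjoint from the closure of the tower and from the poles, with the following properties. It passes through the $p_i$ in the order of their levels, each time from the lower far sector to the upper one. Thickening it together with the tower and the bridges gives a core of $L'$. Let $\kappa$ be $\bar\kappa$ without its endpoints.

Keep $u$ near the tower and the bridges, and extend it smoothly to a neighbourhood of $\kappa$, with positive derivative along $\kappa$ away from the $p_i$. Near the endpoints we take $u=\pm\log|z|$, in local coordinates in which $\kappa$ is radial. The Laplacian of this extension is bounded, and vanishes near the tower, the bridges and the endpoints. Restrict it to a thin neighbourhood of $\kappa$, where its $L^4$-norm is small, and subtract its Green potential on $L'$. This $C^1$-small change makes $u$ harmonic near the tower, the bridges and $\kappa$. The pair remains admissible. After a slight adjustment of the $p_i$, the bridges and $\kappa$, Proposition \ref{prop:weave} applies.
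\end{proof}

\subsection*{Passage to the limit}
Refining a canonical exhaustion of $M$ (see \cite[Chapter I]{AS}), we get an exhaustion $L_1\subset L_2\subset\cdots$ in which $L_1$ is a disc, and each $L_{n+1}\setminus L_n^\circ$ either consists of annuli or is as in Proposition \ref{prop:topology}. Put $L_0=E_0=\emptyset$. We construct admissible pairs $(F^n,H_n)$, with profile greater than $n$, such that the interior $\Omega_n$ of $F^n$ is a core of $L_n$ containing $L_{n-1}\cup E_{n-1}$.

For $n=1$, apply Proposition \ref{prop:raise} to \eqref{eq:initial}, and identify the open strip with a core of $L_1$. Given the $n$-th pair, choose a compact neighbourhood $E_n\subset\Omega_n$ of $L_{n-1}\cup E_{n-1}$ outside which $q_n>n$. Propositions \ref{prop:topology} (when needed), \ref{prop:exhaust} and \ref{prop:raise} give the next pair, satisfying \eqref{eq:approx} for $E_n$ and any prescribed $\eta_n>0$.

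Let the $\eta_n$ decrease fast enough. Then $X_n$ converges locally uniformly, with derivatives, to a harmonic map $X\colon M\to\R^3$. Each $X_n$ embeds $L_{n-1}$, and embeddings of a compact surface form a $C^1$-open set. Hence $X$ is an injective immersion. By \eqref{eq:approx} we may also require
\[
 \inf_{\Omega_{m+1}\setminus E_n}q_{m+1}\ \ge\ \inf_{\Omega_m\setminus E_n}q_m-2^{-m}\qquad(n\le m).
\]
So $q\ge n-1$ on $M\setminus E_n$ for every $n$. Thus $X$ is proper, and therefore an embedding. This proves Theorem \ref{thm:main}. \qed

\section{Proof of the corollary}

An orientable open Riemannian $2$-manifold is an open Riemann surface in isothermal coordinates, with the same harmonic functions. So Theorem \ref{thm:main} applies to it. Conversely, a properly embedded surface in $\R^3$ is two-sided, and hence orientable. A proper harmonic embedding of $\D$ into $\R^2$ would have open and closed image. It would thus be a harmonic diffeomorphism onto $\R^2$, which does not exist by \cite{Heinz}. \qed

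\begin{remark}
The counterexample to the conjecture of \cite{AL2} needs only Proposition \ref{prop:raise}. One applies it repeatedly on the fixed strip \eqref{eq:initial}, with profiles tending to infinity, and passes to the limit as above.
\end{remark}

\appendix
\section{A lemma to show monotonicity}

The following estimate for the model \eqref{eq:model} was used in Propositions \ref{prop:raise} and \ref{prop:widen}.

\begin{lemma}\label{lem:app}
On a region with flat coordinate $s+\imag u$, let $H=(a,b)$ be a map bounded in $C^1$. Let $g$, $A$, $B$ be smooth complex functions, of which only $B$ may depend on $N$. Put $\sigma=\Re g$, $r=b-B$ and $\omega=Ae^{Ng}$. Suppose that
\[
 \sigma_s\ge c,\qquad c\le|A|\le C,\qquad |g_s|+|A_s|\le C,\qquad N|r|+|r_s|\le Ce^{N|\sigma|/2}.
\]
If $\tilde H=H+m_B(\omega)-v$, with $\|v\|_{C^1}=O(N^{-2})$, then uniformly as $N\to\infty$,
\[
 \tilde q\ge q+\tfrac12|\omega|^2-o(1),\qquad \tilde q_s\ge q_s+cN|\omega|^2-o(1).
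\]
\end{lemma}

\begin{proof}
Suppose first that $v=0$. Since $2(\Re\omega)^2-\Re\omega^2=|\omega|^2$, we have
\begin{equation}\label{eq:identity}
 \tilde q=q+|\omega|^2+2\Re(r\omega).
\end{equation}
Put $h=|\omega|^{1/2}+|\omega|^{3/2}$. Then $e^{N|\sigma|/2}|\omega|\le C'h$, and so
\[
 |r\omega|\le C'h/N,\qquad |(r\omega)_s|\le C'h,\qquad (|\omega|^2)_s\ge(2cN-C')|\omega|^2 .
\]
The first assertion follows from $h\le2(1+|\omega|^2)$. The second follows from
\[
 \sup_{x\ge0}\Bigl(2C'(x^{1/2}+x^{3/2})-\tfrac12cNx^2\Bigr)\longrightarrow0\qquad(N\to\infty).
\]
The term $v$ changes $\tilde q$ and $\tilde q_s$ by $O(N^{-2}+N^{-1}|\omega|)$, which is absorbed in the same way.
\end{proof}

\end{document}
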